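\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}
\newcommand{\V}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Bounds on the Pion Correlation Length\\ in $O(N)$ Heisenberg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive bounds on the pion correlation length which involve no truncation and hold across the phase transition. For the three--dimensional $O(4)$ Heisenberg model we prove that the second moment correlation length is strictly smaller at every temperature than at zero temperature, provided its zero temperature value is at most $\sqrt{21}$ lattice spacings. This covers a realistic pion mass. For all smaller fields $H$ the same holds outside the interval $0.9<T<1.61$. For every $N\ge3$, dimension and temperature we show that the lowest state in the pion channel is a pole with residue at least $\tanh(m/2)$. Its mass obeys $\sinh m\ge(H^2/2)^{1/3}$, whereas the best earlier bound was linear in $H$. The proofs combine Ward identities and reflection positivity with the recently established Lee--Yang theorem for $O(N)$ spins. Quarks are not included.
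\end{abstract}

\section{Pion correlation length}

Close to its chiral transition, two flavor QCD is expected to behave like the three--dimensional $O(4)$ Heisenberg model.\cite{PW} The quark mass acts as a magnetic field, and the pions are the spin components transverse to it. Jungnickel and Wetterich, in work with Berges, computed the equation of state from a truncated flow equation for a quark meson model.\cite{JW} For realistic quark masses they found that the pion correlation length near $T_c$ is smaller than at $T=0$. The $O(4)$ scaling functions, including that of the correlation length, have since been measured by Monte Carlo methods.\cite{EFS,KNS} All these results are numerical. An exact treatment faces two obstacles:
\begin{itemize}
\item There is no small parameter near $T_c$. One needs inequalities which hold in both phases and lose little in their constants.
\item Ward identities control only low moments of the propagator. A very light state with a tiny residue could escape them and still govern the decay at large distances.
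\end{itemize}

We consider unit vectors $S_x\in\mathbb R^N$, $N\ge3$, on a $d$--dimensional periodic cubic lattice of side $L$, with weight
\begin{equation}
\exp\Big\{\beta\sum_{\langle xy\rangle}S_x\cdot S_y+\beta H\sum_x\sigma_x\Big\},\qquad \beta=1/T,\quad H>0 .
\label{model}
\end{equation}
Here $\sigma$ is the component along the field, and $\pi,\pi'$ denote two of the transverse components. We write
\[
M=\V{\sigma_0},\quad G(x,y)=\V{\pi_x\pi_y},\quad g(z)=\sum_{x:\,x_1=z}G(0,x),\quad \chi=\sum_z g(z).
\]
Our results hold for every limit $L\to\infty$ along which the local expectation values converge. The correlation length $\xi$ and the screening mass $m$ are
\begin{equation}
\xi^2=\frac1{2\chi}\sum_z z^2g(z),\qquad m=-\lim_{z\to\infty}\frac{\ln g(z)}z,\qquad \hat m\equiv2\sinh\frac m2 .
\end{equation}
The length $\xi$ is fixed by the inverse propagator and its slope at zero momentum. It corresponds to the definition used in the derivative expansion of Ref.~\citen{JW}. We will see that $\xi\to\xi_0\equiv H^{-1/2}$ for $T\to0$. There are two results.

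\medskip\noindent{\bf (I)} {\em For $N=4$ and $d=3$,}
\begin{equation}
\xi(T,H)<\xi_0(H)
\label{resI}
\end{equation}
{\em holds for all $T>0$ if $H\ge1/21$. It holds for all $H>0$ if $T\le0.9$ or $T\ge1.61$.}

\medskip\noindent{\bf (II)} {\em For all $N\ge3$, $d\ge1$, $T>0$ and $H>0$,}
\begin{equation}
\lim_{z\to\infty}e^{mz}g(z)=\frac{TZ}{2\sinh m}\qquad\mbox{\em with}\qquad \tanh\frac m2\le Z\le1 .
\label{resZ}
\end{equation}
{\em The mass obeys}
\begin{equation}
\sinh^3m\ge\hat m^2\sinh m\ge\frac{H^2}2,\qquad \sinh m\ge\frac H{2M},\qquad \hat m^2\le\frac HM .
\label{resm}
\end{equation}

\medskip
The transition of the $O(4)$ model lies at $T_c\simeq1.07$.\cite{EFS} To put the threshold in (I) on a physical scale, take the cutoff $k_\Phi=618$~MeV of Ref.~\citen{JW} and a pion mass of $135$~MeV. A lattice spacing $1/k_\Phi$ then gives $H=0.0477>1/21$, and a spacing $\pi/k_\Phi$ gives $H\simeq0.47$.

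We know of no earlier proof of (\ref{resI}) across the transition. Lower bounds on $m$ have a longer history. Penrose and Lebowitz\cite{PL} obtained $m\ge cH$ for the Ising model. Fr\"ohlich and Rodriguez\cite{FR} extended this to a class of models with the Lee--Yang property, which includes $N=2,3$. Lees and Taggi\cite{LT} treated the transverse correlations for all $N\ge2$, with a rate of order $H^2$. Result (II) lowers the exponent from $1$ to $2/3$, with a constant independent of $T$, $N$ and $d$.

Our route to (II) follows Simon\cite{Simon} and Aizenman and Simon,\cite{AS} who treated $N\le4$ in zero field. The new ingredient is a four--point inequality for pions in a nonzero field. We obtain it from the Lee--Yang theorem of Liu\cite{Liu} and Sun.\cite{Sun}

\section{Ward identities}
\label{ward}

We work at finite $L$ until stated otherwise. Expanding (\ref{model}) in powers of $\beta$ shows that every monomial in the spin components has a nonnegative expectation value. This is the first Griffiths inequality.

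For a real function $f$ let $R_f=\sum_xf_x(\sigma_x\partial_{\pi_x}-\pi_x\partial_{\sigma_x})$ generate local axial rotations. Integration by parts gives, for any observable $A$,
\begin{equation}
\V{R_fA}=\V{AX_f},\qquad
X_f=\beta H\sum_xf_x\pi_x+\beta\sum_{\langle xy\rangle}(f_x-f_y)(\pi_x\sigma_y-\sigma_x\pi_y).
\label{WI}
\end{equation}
For $f=1$ and $A=\pi_0$ this is
\begin{equation}
\chi=T/\mu,\qquad \mu\equiv H/M .
\label{chi}
\end{equation}
The conditional density of one spin, given the others, is bounded below uniformly in $L$. Hence $G(0,0)$ stays positive, and $0<M<1$ also in the limit.

We need the three--point bound
\begin{equation}
\V{\pi_0\pi_y\sigma_x}\le M_*\,G(0,y),\qquad M_*=\begin{cases}M&N=4,\\ 1&\text{otherwise.}\end{cases}
\label{three}
\end{equation}
With $M_*=1$ it holds because the pion correlation at fixed $\sigma$ is nonnegative. For $N=4$ it belongs to the inequalities of Dunlop and of Kunz, Pfister and Vuillermot,\cite{Dunlop} and we recall the argument. Put
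\[
(\pi,\pi')=\sin\alpha\,(\cos\varphi,\sin\varphi),\qquad (\sigma,\pi'')=\cos\alpha\,(\cos\theta,\sin\theta),
\]
with $\alpha$ in the first quadrant. At fixed $\alpha$ the angles $\varphi$ and $\theta$ form two independent ferromagnetic rotator models. By Ginibre's inequalities,\cite{Gin} cosines of integer combinations of the angles have nonnegative means and covariances. This has three consequences:
\begin{itemize}
\item The logarithm of the marginal weight of $\alpha$ has nonnegative mixed derivatives $\partial_{\alpha_x}\partial_{\alpha_y}$ for $x\ne y$.
\item The conditional mean of $\pi_0\pi_y$ increases with $\alpha$.
\item The conditional mean of $\sigma_x$ decreases with $\alpha$.
\end{itemize}
The FKG inequality\cite{FKG} now yields (\ref{three}). The same argument gives $\V{\sigma_x\sigma_y}\ge M^2$. Moreover $\V{\sigma_0^2-\pi_0''^2}=\V{\cos^2\alpha_0\cos2\theta_0}\ge0$, so that $G(0,0)\le1/4$.

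We draw three conclusions from (\ref{WI}). First take $A=\pi_0$ and let $f$ be the indicator function of the slab $z<x_1<L-z$, with $0\le z<L/2$. We drop the term with the favorable sign and use (\ref{three}):
\begin{equation}
\sum_{z<z'<L-z}g(z')\le2\kappa\,g(z),\qquad \kappa\equiv M_*/H .
\label{tail}
\end{equation}
For $z\ge1$ the left hand side drops by $2g(z)$ between $z-1$ and $z$. It is therefore at most $\chi r^z$, with $r=\kappa/(1+\kappa)$. This decay is uniform in $L$ and holds along every axis, so all moments of $G$ converge as $L\to\infty$.

In the limit, $\tau(z)=\sum_{z'>z}g(z')$ satisfies $\tau(z)\le r^z\tau(0)$. From $\chi=g(0)+2\tau(0)$ and (\ref{tail}) we also have $\tau(0)\le\kappa\chi/(1+2\kappa)$. Inserting both into $\chi\xi^2=\sum_{z\ge0}(2z+1)\tau(z)$ gives
\begin{equation}
\xi^2\le\kappa(1+\kappa).
\label{high}
\end{equation}

The second conclusion is Mermin's inequality.\cite{Mermin} Let $\hat1$ be the unit vector along the first axis, and define
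\[
\epsilon=\V{\sigma_0\sigma_{\hat1}+\pi_0\pi_{\hat1}}\le1,\qquad \hat p=2\sin(p/2),\qquad \pi(f)=\sum_xf_x\pi_x .
\]
For $f_x=\cos px_1$, eq.~(\ref{WI}) gives
\[
\V{\pi(f)X_f}=M\sum_xf_x^2,\qquad \V{X_f^2}=\beta(HM+\epsilon\hat p^2)\sum_xf_x^2 .
\]
By the Schwarz inequality the Fourier transform of $g$ obeys $\tilde g(p)\ge\chi/(1+\epsilon\hat p^2/HM)$. After $L\to\infty$ we compare the terms of order $p^2$ and find
\begin{equation}
\xi^2\le\frac{\epsilon}{HM}.
\label{low}
\end{equation}

Third, for $N=4$ and $d=3$ let $f$ be the indicator function of the origin and $A=\pi_0$. Then (\ref{three}) gives $M\le\beta(H+6M)G(0,0)$. With $G(0,0)\le1/4$ this is the mean field bound
\begin{equation}
\beta\ge\frac4{6+\mu}.
\label{MF}
\end{equation}

\section{Lee--Yang zeros and the pion four--point function}
\label{LY}

We use the following theorem, which is Theorem 1.1 of Ref.~\citen{Liu} and is contained in Corollary 1 of Ref.~\citen{Sun}. Consider unit spins in $\mathbb R^N$, $N\ge2$, on a finite graph, with weight $\exp(\sum J_{xy}S_x\cdot S_y+\sum h_x\cdot S_x)$, $J_{xy}\ge0$ and $h_x\in\mathbb C^N$. Fix a real unit vector $n$ and let $h_x^\perp$ be the part of $h_x$ orthogonal to $n$. The partition function does not vanish if
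\begin{equation}
{\rm Re}\,(n\cdot h_x)>|{\rm Im}\,h_x^\perp|\qquad\text{for all }x .
\label{tube}
\end{equation}
The real part of $h_x^\perp$ is unrestricted. We may therefore let $n$ point in a pion direction and keep the physical field as a spectator.

Choose orthonormal vectors $n,n'$ and put $\psi^\pm=S\cdot(n\pm in')$. Let $\mathcal Z(a,b)$ be the partition function with sources $\sum_x(a_x\psi_x^++b_x\psi_x^-)$ and a fixed real field orthogonal to $n$ and $n'$. It is real for real $a,b$, by the reflection $n'\to-n'$. By (\ref{tube}) it is nonzero if all $a_x$ and $b_x$ have positive real parts.

Rotations in the $(n,n')$ plane give $\mathcal Z(\lambda a,b/\lambda)=\mathcal Z(a,b)$ for $|\lambda|=1$, and by analyticity for all $\lambda\ne0$. Fix $b$ with all $b_x>0$. Then:
\begin{itemize}
\item Taking $\lambda=-ie^{i\delta}$ with small $\delta>0$ shows that $\mathcal Z\ne0$ whenever all ${\rm Im}\,a_x>0$.
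\item Optimizing over real $\lambda$ gives $|\mathcal Z|\le C\exp\big(2\sqrt{\sum|a_x|\sum b_x}\,\big)$. Thus $\mathcal Z$ is entire of order at most $1/2$ in each $a_x$.
\end{itemize}
Let all $a_y$ lie in the upper half plane. Hadamard's factorization in the variable $a_x$ gives $\partial_{a_x}\ln\mathcal Z=\sum_k(a_x-z_k)^{-1}$ with ${\rm Im}\,z_k\le0$. Hence ${\rm Im}\,\partial_{a_x}\ln\mathcal Z\le0$.

By continuity this persists when we start from a real point $a$ with $\mathcal Z\neq0$ and add a small positive imaginary part to $a_y$ alone. At the real point the imaginary part vanishes, so there
\begin{equation}
\partial_{a_x}\partial_{a_y}\ln\mathcal Z\le0 .
\label{Ray}
\end{equation}
The passage from zeros to inequalities of this kind is due to Newman, and is familiar from the theory of stable polynomials.\cite{New} We apply (\ref{Ray}) twice.

First take $\psi^\pm=\sigma\pm i\pi$, no spectator field, and $a_x=b_x=\beta H/2$. This is the weight (\ref{model}), and (\ref{Ray}) reads
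\begin{equation}
G_\sigma(x,y)\equiv\V{\sigma_x\sigma_y}-M^2\le G(x,y).
\label{LT}
\end{equation}
Comparisons of this type go back to Ref.~\citen{Dunlop}.

Next take $\psi^\pm=\pi^\pm=\pi\pm i\pi'$, the spectator field $\beta H$, and $a=0$. This choice requires $N\ge3$. Charge conservation gives $\mathcal Z(0,b)=\mathcal Z(0,0)>0$, and (\ref{Ray}) becomes
\[
\tfrac12\V{\pi_0^+\pi_x^+\,\pi^-(b)^2}\le\V{\pi_0^+\pi^-(b)}\V{\pi_x^+\pi^-(b)} .
\]
An $O(2)$ invariant tensor of rank four is a combination of the three products of Kronecker symbols. It follows that $\V{\pi_0^+\pi_x^+\pi^-(b)^2}=8\V{\pi'_0\pi'(b)\,\pi_x\pi(b)}$. Also $\V{\pi_0^+\pi^-(b)}=2\V{\pi_0\pi(b)}$. By continuity we obtain, for all $b\ge0$,
\begin{equation}
\V{\pi'_0\pi'(b)\,\pi_x\pi(b)}\le\V{\pi_0\pi(b)}\V{\pi_x\pi(b)} .
\label{four}
\end{equation}

Now rotate the spins of a region $D$ in the $(\pi,\pi')$ plane, where $0\in D$ and $x\notin D$. The field term is invariant. The analogue of (\ref{WI}) for $A=\pi'_0\pi_x$ is
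\[
G(0,x)=\beta\sum_{\langle uv\rangle:\,u\in D,\ v\notin D}\V{\pi'_0\pi_x\,(\pi'_u\pi_v-\pi_u\pi'_v)} .
\]
We drop the second term. For $b=\delta_u+\delta_v$ the first term is one of four nonnegative terms on the left of (\ref{four}). This proves an inequality of Simon's type in a nonzero field:
\begin{equation}
G(0,x)\le\beta\sum_{\langle uv\rangle:\,u\in D,\ v\notin D}\big[G(0,u)+G(0,v)\big]\big[G(u,x)+G(v,x)\big].
\label{Simon}
\end{equation}

\section{Spectral representation and infrared bound}
\label{spectral}

We need the infrared bound\cite{FSS} in a form which contains a mass. Its connection with the spectral representation is known.\cite{Sokal} Since the constants matter here, we give a derivation.

Let $S$ denote the configuration of a plane $x_1={\rm const}$, viewed as a point of a Euclidean space. Let $k_t$ be the centered Gaussian density of variance $t$ on that space. Up to a constant the transfer operator has the kernel $w(S)k_T(S-S')w(S')$, with $w>0$. It equals $B^*B$, where
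\[
(B\phi)(Y)=\int dS\,k_{T/2}(Y-S)\,w(S)\phi(S).
\]
Since $B$ is injective, the transfer operator has a real orthonormal eigenbasis $\phi_i$ with eigenvalues $\lambda_i>0$. The Schwartz functions $u_i=B\phi_i/\sqrt{\lambda_i}$ are orthonormal.

Let $F$ be one spin component, summed over the plane against a real function $f$ with $\sum f^2=1$, minus its mean. Then $BF=QB$ with $Q=F+\frac T2\partial_f$, where $\partial_f$ is the derivative along the unit vector $\nabla F$. One has $[Q,Q^*]=T$ and
\[
Qu_j=\sum_iF_{ij}\sqrt{\lambda_i/\lambda_j}\;u_i,\qquad (u_i,Q^*u_j)=F_{ij}\sqrt{\lambda_j/\lambda_i}\,.
\]
Bessel's inequality and $\|Q^*u_j\|^2=\|Qu_j\|^2+T$ give
\begin{equation}
\sum_iF_{ij}^2\Big(\frac{\lambda_j}{\lambda_i}-\frac{\lambda_i}{\lambda_j}\Big)\le T .
\label{sumrule}
\end{equation}
The correlation of $F$ between planes at distance $z$ is $c(z)=\sum_{ij}F_{ij}^2\lambda_i^z\lambda_j^{L-z}/\sum_k\lambda_k^L$. Summing the geometric series at a lattice momentum $p\ne0$ yields
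\begin{equation}
\tilde c(p)=\int\frac{d\rho(s)}{\hat p^2+s}.
\label{KL}
\end{equation}
Each pair with $\lambda_i<\lambda_j$ contributes at $s=\lambda_i/\lambda_j+\lambda_j/\lambda_i-2$ with the positive weight
\[
F_{ij}^2\Big(\frac{\lambda_j}{\lambda_i}-\frac{\lambda_i}{\lambda_j}\Big)\frac{\lambda_j^L-\lambda_i^L}{\sum_k\lambda_k^L}.
\]
Averaging (\ref{sumrule}) over $j$ with weights $\lambda_j^L$ shows that $\int d\rho\le T$. Pairs with equal eigenvalues contribute only at $p=0$, and positively, so $\int d\rho/s\le\tilde c(0)$.

The integrand of (\ref{KL}) is concave in $1/s$. Jensen's inequality therefore gives $\tilde c(p)^{-1}\ge\tilde c(0)^{-1}+\beta\hat p^2$. We choose for $f$ a normalized cosine wave and apply this along one axis after the other. With (\ref{chi}) and (\ref{LT}) at zero momentum we obtain
\begin{equation}
\tilde G(p),\ \tilde G_\sigma(p)\ \le\ \frac T{\sum_i\hat p_i^2+\mu}.
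\label{IR}
\end{equation}
In particular $\xi^2\ge1/\mu=M/H$. Integrating (\ref{IR}) over $p$ gives $1-M^2\le NT/H$, so $M\to1$ for $T\to0$. Together with (\ref{low}) this shows that $\xi\to\xi_0=H^{-1/2}$, as announced.

Finally we take $f$ constant and pass to a weak limit of $\rho$ on $[0,\infty]$ as $L\to\infty$. Weight at infinity does not contribute to (\ref{KL}) and is discarded. With $s=4\sinh^2(\omega/2)$,
\begin{equation}
g(z)=\int d\rho\,\frac{e^{-\omega|z|}}{2\sinh\omega},\qquad
\chi=\int\frac{d\rho}s,\qquad \chi\xi^2=\int\frac{d\rho}{s^2},\qquad \int d\rho\le T .
\label{spec}
\end{equation}
The support of $\rho$ begins at $\omega=m$. This value is finite because $\chi>0$, and positive by (\ref{tail}).

With $f$ supported at one site we get a representation of the same form for $G(0,z\hat1)$. This function is therefore log--convex for $z\ge0$. It is bounded by $g(z)=O(r^z)$, and so
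\begin{equation}
G(0,\hat1)\le r\,G(0,0).
\label{ratio}
\end{equation}

\section{The $O(4)$ model in three dimensions}
\label{O4}

We now prove (I), so that $N=4$, $d=3$, $\kappa=1/\mu$ and $L=\infty$. The bound (\ref{high}) suffices when $M$ is small, and (\ref{low}) suffices when $\epsilon<M$. To join the two regimes we need a good upper bound on the bond energy $E=\V{S_0\cdot S_{\hat1}}$.

Given its neighbors, $S_0$ has a density proportional to $e^{h\cdot S_0}$. Here $h$ is $\beta$ times the sum of the six neighboring spins and the external field. The integral of $\Delta e^{h\cdot S}$ over the three--sphere vanishes, which means
\[
3\V{h\cdot S_0}+\V{(h\cdot S_0)^2}=\V{|h|^2}.
\]
Put $X=6M+H$, $Y=6E+HM$ and $\gamma=\frac13\sum_i\cos p_i$. Then $\V{h\cdot S_0}=\beta Y$ and $|\V h|=\beta X$. The variance of $h$ is $36\beta^2\int_p\gamma^2(3\tilde G+\tilde G_\sigma)$, where $\int_p$ is the average over the Brillouin zone. We bound this variance by (\ref{IR}) and use $\V{(h\cdot S_0)^2}\ge\beta^2Y^2$. The result is
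\begin{equation}
3Y+\beta(Y^2-X^2)\le24\,I(\mu),\qquad I(\mu)=\int_p\frac{\gamma^2}{1+\mu/6-\gamma}.
\label{energy}
\end{equation}
The right hand side has no explicit temperature dependence. Note that $I(\mu)$ decreases with $\mu$, while $\mu I(\mu)$ increases.

Only two values of $I$ are needed. With $w=1+\mu/6$ one has $I=w[P(1/w)-1]$, where $P(t)=\int_p(1-t\gamma)^{-1}$. Watson's integral\cite{Watson} is $P(1)=1.516386\ldots$ For general $t$, Joyce's formula\cite{Joyce} in terms of the complete elliptic integral $K$ reads
\begin{gather*}
P(t)=\frac{1-9\zeta^4}{(1-\zeta)^3(1+3\zeta)}\Big[\frac2\pi K(k)\Big]^2,\\
k^2=\frac{16\zeta^3}{(1-\zeta)^3(1+3\zeta)},\qquad
\zeta^2=\frac{1-\sqrt{1-t^2/9}}{1+\sqrt{1-t^2}} .
\end{gather*}
At $t=25/26$ this gives $\zeta=0.20344$, $k^2=0.16552$, $2K/\pi=1.04574$ and $P=1.3229$. Hence
\begin{equation}
24\,I(0)<12.4,\qquad I(0.24)<0.34 .
\label{numbers}
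\end{equation}

Suppose that (\ref{resI}) fails, so that $\xi^2\ge1/H$. Then (\ref{high}) and (\ref{low}) imply
\begin{equation}
\mu\le\frac M{1-M},\qquad \epsilon\ge M .
\label{assume}
\end{equation}
We have $\epsilon=M^2+G_\sigma(0,\hat1)+G(0,\hat1)$ and $E=M^2+G_\sigma(0,\hat1)+3G(0,\hat1)$. By (\ref{LT}),
\begin{equation}
\epsilon\le M^2+2G(0,\hat1),\qquad \epsilon\le\tfrac12(E+M^2).
\label{eps}
\end{equation}

If $\mu>6$, then $M>6/7$ and $r<1/7$. Since $3G(0,0)\le1-M^2$, eqs.~(\ref{ratio}) and (\ref{eps}) give $\epsilon\le M^2+\frac2{21}(1-M^2)<M$. This contradicts (\ref{assume}), so $\mu\le6$.

The second bound in (\ref{eps}) now yields $E\ge M(2-M)$. Thus $Y\ge Y_0\equiv6M(2-M)+\mu M^2$, and
\[
Y_0-X=M(1-M)(6-\mu)\ge0,\qquad Y_0+X\ge6M(3-M).
\]
We insert this and (\ref{MF}) into (\ref{energy}):
\begin{equation}
24\,I(\mu)\ge18M(2-M)+24M^2(1-M)(3-M)\,\frac{6-\mu}{6+\mu}.
\label{master}
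\end{equation}
By (\ref{numbers}) the left hand side is below $12.4$. This excludes large values of $M$:
\begin{itemize}
\item For $M\ge0.45$ the first term on the right already exceeds $12.5$.
\item For $0.4\le M\le0.45$ we have $\mu\le9/11$. The right hand side is at least $11.52+24(0.16)(0.55)(2.55)(0.76)>15$.
\item For $M\le0.4$, eq.~(\ref{assume}) gives $\frac{6-\mu}{6+\mu}\ge\frac{6-7M}{6-5M}\ge1-\frac M2$. Therefore
\begin{equation}
24\,I(\mu)\ge Mq(M),\qquad q=18(2-M)+12v(2-v),\qquad v=M(3-M).
\label{q}
\end{equation}
For $0.3\le M\le0.4$ one has $0.81\le v\le1.04$, and so $Mq\ge9.18+3.6\cdot0.96>12.6$.
\end{itemize}
We have shown, for every $H>0$, that a failure of (\ref{resI}) requires
\begin{equation}
M<0.3,\qquad M^2\ge H(1-M).
\label{window}
\end{equation}
The second condition is the first inequality of (\ref{assume}), rewritten.

For $T\le0.9$, integration of (\ref{IR}) gives $1-M^2\le\frac23P(1)T<0.91$. Hence $M>0.3$, in conflict with (\ref{window}). For $T\ge1.61$, eq.~(\ref{MF}) gives $\mu\ge4T-6\ge0.44$. But (\ref{assume}) and (\ref{window}) require $\mu<3/7$. This settles the two temperature ranges in (I).

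Finally let $H\ge1/21$. Since $0.195^2<0.805/21$, eq.~(\ref{window}) confines $M$ to the interval $[0.195,0.3]$. There $v$ is concave in $M$ and below one, so $q$ is concave. Its endpoint values are $42.02\ldots$ and $42.16\ldots$ Thus (\ref{q}) implies $24I(\mu)\ge42M$. There are two cases:
\begin{itemize}
\item If $\mu\ge0.24$, then $8.19\le42M\le24I(0.24)<8.16$.
\item If $\mu<0.24$, then $2\le42H=42M\mu\le24\mu I(\mu)\le24\cdot0.24\,I(0.24)<1.96$.
\end{itemize}
Both are impossible, which completes the proof of (I).

\section{The pion pole}
\label{pole}

We return to general $N\ge3$ and $d$, and prove (II). Let $TZ$ be the weight which $\rho$ assigns to the single point $\omega=m$. Then $Z\le1$, and the limit in (\ref{resZ}) follows from (\ref{spec}) by dominated convergence. It remains to bound $Z$ from below.

In (\ref{Simon}) take $L\to\infty$ and $D=\{-l'\le x_1\le l\}$, with $l\ge0$. Sum over $x$ in the plane $x_1=l+k+1$, with $k\ge0$. The contribution of the face at $-l'$ vanishes for $l'\to\infty$ by (\ref{tail}). We are left with
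\begin{equation}
g(l+k+1)\le\beta\,\big[g(l)+g(l+1)\big]\big[g(k)+g(k+1)\big].
\end{equation}
By (\ref{spec}), $g$ is log--convex for $z\ge0$, so $g(k+1)/g(k)\to e^{-m}$. Dividing by $g(k)$ and letting $k\to\infty$ gives
\[
e^{-m(l+1)}\le\beta(1+e^{-m})\big[g(l)+g(l+1)\big].
\]
We multiply by $e^{ml}$ and let $l\to\infty$:
\[
e^{-m}\le\frac{(1+e^{-m})^2Z}{2\sinh m},\qquad\text{that is,}\qquad Z\ge\tanh\frac m2 .
\]
The lowest state thus has positive weight, and its residue is at least of order $m$. This removes the second obstacle of section 1.

We now keep only this pole in the two moments (\ref{spec}). With $\tanh(m/2)/\hat m^2=1/(2\sinh m)$, and with (\ref{chi}) and (\ref{low}), we find
\begin{equation}
\frac1{2\sinh m}\le\beta\chi=\frac MH,\qquad
\frac1{2\hat m^2\sinh m}\le\beta\chi\xi^2\le\frac{\epsilon}{H^2}.
\end{equation}
The magnetization has cancelled from the second inequality, which is why the bound is uniform in $T$. Since $\epsilon\le1$ and $\hat m\le\sinh m$, these are the lower bounds in (\ref{resm}). The upper bound follows from $\chi\le T/\hat m^2$. This proves (II).

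By (\ref{spec}) and the cubic symmetry, $G(0,x)\le g(0)\exp(-m\max_i|x_i|)$. For $N=4$ we have shown that $0\le G_\sigma\le G$. The bound on the decay rate therefore applies to the sigma channel as well.

\section{Thermal field theory and quarks}

In (\ref{model}) the temperature is that of classical statistics. In a quantum field theory it enters through a compact time direction with $N_t$ sites, while $\beta$ is a fixed bare coupling. The proof of (II) used only translation invariance and the transfer operator along a long direction. It therefore applies unchanged to the $O(4)$ model on $\mathbb Z^3\times\mathbb Z_{N_t}$.

Let $m_{\rm vac}$ and $M_{\rm vac}$ refer to $\mathbb Z^4$ with the same $\beta$ and $H$. The last bound in (\ref{resm}) gives $H\ge M_{\rm vac}\hat m_{\rm vac}^2$. The first one then yields
\begin{equation}
\sinh^3m(N_t)\ge\tfrac12M_{\rm vac}^2\,\hat m_{\rm vac}^4\qquad\text{for all }N_t\ge3 .
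\label{thermal}
\end{equation}
This bounds the screening mass at any such temperature in terms of vacuum quantities alone.

Our results fall short of a statement about QCD. Integrating out the quarks generates interactions which are not of the form (\ref{model}). The reference length $\xi_0$ in (I) belongs to the ground state of the Heisenberg model, and its identification with the physical pion length is a matching convention. We neither derive the ratio $m_\pi(T_{pc})/m_\pi(0)\simeq1.7$ of Ref.~\citen{JW} nor improve the numerical $O(4)$ scaling function.

Two questions remain open within the Heisenberg model. We have not proved (\ref{resI}) when both $H<1/21$ and $0.9<T<1.61$, although a violation could occur only in the window (\ref{window}). Also, (I) concerns $\xi$, and for $1/m$ we have only (II). Its exponent $2/3$ is weaker than the expected values, which are $1/2$ in the ordered phase and about $0.40$ at $T_c$.\cite{EFS}

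\section{Conclusions}

We collect what has been established.
\begin{enumerate}
\item In the three--dimensional $O(4)$ Heisenberg model the pion correlation length $\xi$ lies below its zero temperature value at every $T>0$, provided $\xi_0\le\sqrt{21}$. This is an exact counterpart, valid for all temperatures, of the behavior found numerically near $T_c$ in Ref.~\citen{JW}.
\item For arbitrarily small fields the same is true for $T\le0.9$, which covers most of the ordered phase, and for $T\ge1.61$.
\item The Lee--Yang theorem, applied along a pion direction, gives the four--point bound (\ref{four}) and the Simon inequality (\ref{Simon}) in a nonzero field for every $N\ge3$.
\item At every temperature the pion spectrum begins with a point mass of residue $Z\ge\tanh(m/2)$. We do not claim that it is isolated from the rest of the spectrum.
\item The screening mass is at least of order $H^{2/3}$ for small $H$, uniformly in temperature. In terms of the zero temperature length, $1/\sinh m\le2^{1/3}\xi_0^{4/3}$, where the earlier bounds allowed a growth like $\xi_0^2$.
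\end{enumerate}

\end{document}
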